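\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\mathbin{\diamond}}
\newcommand{\hJ}{\hat J}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\sgn}{sgn}

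\begin{document}
\title[Commuting projections and invariant operators]
{Commuting projections\\ and invariant differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderbank, Diemer and Sou\v cek attached strongly invariant operators to
long roots in any parabolic geometry, and expressed them by a three term
recurrence which depends only on the order. We give a short proof of both
results. The projections involved commute, and this reduces the problem to an
induction familiar from the representation theory of $\mathfrak{sl}_2$.
Neither the explicit action of the nilradical on jet modules nor Kumar's
theorem on tensor products is needed, and the proof also covers certain short
roots.
\end{abstract}
\maketitle

\section*{Introduction}

Conformal, projective and CR manifolds are examples of \emph{parabolic
geometries}, that is, Cartan geometries modelled on the quotient of a
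semisimple Lie group by a parabolic subgroup $P$. Such geometries carry many
invariant differential operators~\cite{CD,CSS4}, and one would like to write
them down in terms of a connection and its curvature. First order operators
were treated by Fegan~\cite{Fegan} in conformal geometry and by
Slov\'ak--Sou\v cek~\cite{SlSo} in general. Higher order formulae were found by
Gover~\cite{Gover} in conformal geometry and by
\v Cap--Slov\'ak--Sou\v cek~\cite{CSS3} for $|1|$-graded geometries.

Our subject is the main result of Calderbank, Diemer and
Sou\v cek~\cite[Theorems 6.1 and 6.2]{CDS}, which holds in all parabolic
geometries. It concerns two weights $\lambda$ and $\mu=\lambda+k\alpha$ related
by the affine reflection in a long root $\alpha$ of the first layer of the
nilradical. The first theorem says that a certain projection of the $k$th
Ricci-corrected derivative is a strongly invariant operator between the
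corresponding bundles. The second computes this operator by a recurrence with
coefficients $j(k-j)$.

The proof in~\cite{CDS} first expands the action of the nilradical on
semiholonomic jets as a multiple sum of nested brackets (Proposition 4.6). It
then restricts this sum to the first layer (Proposition 5.3), and shows that
most terms disappear under projections adapted to an iterated tensor product
decomposition (Proposition 5.5). The surviving terms are evaluated with
Casimirs. The existence of the projection is deduced from Kumar's
proof~\cite{Kumar} of the Parthasarathy--Ranga Rao--Varadarajan conjecture.
Later work has applied Ricci-corrected derivatives to bilinear
pairings~\cite{Kr}, interpreted them on the bundle of Weyl
structures~\cite{CSl2}, and constructed invariant operators from curved
Casimirs~\cite{CGS,CSo}, but we know of no shorter proof of the two theorems.

We shall never expand the jet action. The modules $\V_j$ with highest weights
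$\lambda+j\alpha$ are linked by projections, which we write as a product
$\gamma\dm v\in\V_{j+1}$ of a covector $\gamma$ with $v\in\V_j$. The point is
that $\gamma\dm\gamma'\dm v=\gamma'\dm\gamma\dm v$. If $\Pi_j\phi$ is the
$\V_j$ component of a jet $\phi$, we can therefore commute $\gamma$ past a
single derivative, use induction, and obtain in three lines
\begin{equation*}
\Pi_j(\gamma\cdot\phi)=-\tfrac12|\alpha|^2\,j(k-j)\;\gamma\dm\Pi_{j-1}\phi .
\end{equation*}
The case $j=k$ is the invariance of the operator, and the cases $j<k$ are the
recurrence.

In conformal geometry, for instance, we may start with densities of weight
$k-1$. Then $\V_j$ consists of weighted tracefree symmetric $j$-tensors and
$\dm$ is the tracefree symmetric product. Let $s_j$ be the $\V_j$ component of
the $j$th Ricci-corrected derivative of a density. The identity above says
that an infinitesimal change $\gamma$ of the Weyl connection changes $s_j$ by
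$j(k-j)\,\gamma\dm s_{j-1}$. In particular $s_k$ does not change.

The induction is modelled on the textbook proof that
$EF^jv=j(k-j)F^{j-1}v$ for a vector $v$ of highest weight $k-1$ in an
$\mathfrak{sl}_2$-module, and the link between standard operators and the
projective line goes back to~\cite{Gover}. We also keep two ingredients of the
earlier proofs: the use of the triangle inequality to obtain
uniqueness~\cite{CDS,CSS3}, and Fegan's first order Casimir computation, in
the form given in~\cite{CDS,SlSo}. Both are proved below. Apart from basic
facts about roots and highest weights, we quote only Weyl's character formula
and the eigenvalue of the quadratic Casimir.

Section~\ref{s:jets} contains the definitions needed to state the theorems. In
section~\ref{s:prod} we construct the product $\dm$, and in
section~\ref{s:ops} we carry out the induction and deduce the two theorems.
Section~\ref{s:scope} indicates which short roots are covered.

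\section{Jets and Weyl structures in parabolic geometry}\label{s:jets}

The material in this section is standard~\cite{CD,CSl,ES}. Our notation is
close to that of~\cite{CDS}.

\subsection{Invariant derivatives}
Let $\p$ be a parabolic subalgebra of a semisimple Lie algebra $\g$, and let
$(\cdot\,,\cdot)$ be any nonzero multiple of the Killing form. We fix an
\emph{algebraic Weyl structure}, that is, an element $\eps\in\p$ whose
eigenspaces form a grading $\g=\bigoplus_i\g_i$ with
$\p=\bigoplus_{i\leq0}\g_i$, such that $\g_{-1}$ generates the nilradical
$\p^\perp=\bigoplus_{i<0}\g_i$. Put
\begin{equation*}
\p_0=\g_0,\qquad \m={\textstyle\bigoplus_{i>0}}\,\g_i,\qquad \f=\g_1 .
\end{equation*}
The form identifies $\m^*$ with $\p^\perp$ and $\f^*$ with $\g_{-1}$.
Throughout, $e_a$ and $e^a$ are dual bases of $\f$ and $\f^*$. The structure
group is $P=P_0\ltimes\exp\p^\perp$, where $P_0$ is the stabilizer of $\eps$.

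A parabolic geometry is a principal $P$-bundle $\cG\to M$ with a Cartan
connection $\theta\colon T\cG\to\g$. No condition on its curvature is imposed.
A section of the bundle $V$ associated to a $P$-module $\V$ is an equivariant
function $s\colon\cG\to\V$. For $\xi\in\g$, let $\nabla_\xi$ be
differentiation along $\theta^{-1}(\xi)$. The equivariance of $s$ and $\theta$
gives
\begin{equation}\label{eq:cartan}
\nabla_\xi s=-\xi\cdot s,\qquad
[\nabla_\xi,\nabla_\chi]=\nabla_{[\xi,\chi]}
\qquad(\xi\in\p,\ \chi\in\g).
\end{equation}

\subsection{Jet modules}
The \emph{semiholonomic jet module} $\hJ^k_0\V$ is the $P$-submodule of
$\bigoplus_{j=0}^k(\otimes^j\g^*)\otimes\V$ consisting of those
$\phi=(\phi_0,\ldots,\phi_k)$ which satisfy
\begin{align*}
\phi_j(\ldots,\xi,\chi,\ldots)-\phi_j(\ldots,\chi,\xi,\ldots)
&=\phi_{j-1}(\ldots,[\xi,\chi],\ldots),\\
\phi_j(\ldots,\xi)&=-\xi\cdot\bigl(\phi_{j-1}(\ldots)\bigr)
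\end{align*}
for $\xi\in\p$ and all other arguments in $\g$. Let
$\nabla^js(\xi_1,\ldots,\xi_j)=\nabla_{\xi_1}\cdots\nabla_{\xi_j}s$.
By~\eqref{eq:cartan}, the equivariant function
$\hj^ks=(s,\nabla s,\ldots,\nabla^ks)$ takes values in $\hJ^k_0\V$. Any
$P$-homomorphism $\Phi\colon\hJ^k_0\V\to\W$ thus defines an operator
$\Phi\circ\hj^k$ from $V$ to $W$, and these operators are called
\emph{strongly invariant}.

We shall drop the top components of a jet without comment when a jet of lower
order is required. Inserting $\chi\in\g$ into the first slot of each component
defines a map $\iota_\chi\colon\hJ^k_0\V\to\hJ^{k-1}_0\V$, and
$\iota_\chi\hj^ks=\nabla_\chi\hj^ks$. If $\xi\in\p$, the defining equations
let us move $\xi$ from the first slot to the last and then remove it, which
gives $\iota_\xi\phi=-\xi\cdot\phi$. Hence, whenever $\gamma$ and
$[\gamma,X]$ both lie in $\p$,
\begin{equation}\label{eq:comm}
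\iota_X(\gamma\cdot\phi)
=\gamma\cdot\iota_X\phi-\iota_{[\gamma,X]}\phi
=\gamma\cdot\iota_X\phi+[\gamma,X]\cdot\phi .
\end{equation}
This is all we need to know about the action on jets.

\subsection{Weyl structures}
A \emph{Weyl structure} is an equivariant function $\cG\to\eps+\p^\perp$, or
equivalently the reduction $\cG_0\subseteq\cG$ to $P_0$ on which this function
equals $\eps$. Sections of associated bundles are then $P_0$-equivariant
functions on $\cG_0$. Along $\cG_0$, the components of $\theta$ in $\m$,
$\p_0$ and $\m^*$ are the solder form, the \emph{Weyl connection} $D$ and the
\emph{normalized Ricci curvature} $r^D$. Thus $D_X$, for $X\in\m$, is
differentiation along the vector field on $\cG_0$ on which $\theta$ equals
$X+r^D(X)$. For a $P$-equivariant function $F$, equation~\eqref{eq:cartan}
therefore gives
\begin{equation}\label{eq:weyl}
\nabla_XF=D_XF+r^D(X)\cdot F\qquad\text{on }\cG_0 .
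\end{equation}
The \emph{Ricci-corrected derivative} $D^{(j)}s$ is $\nabla^js$, restricted to
$\cG_0$ and to arguments in $\m$.

\section{Extremal components and their products}\label{s:prod}

\subsection{Roots and weights}\label{ss:weights}
As in~\cite{CDS}, we work with complex representations, and we complexify Lie
algebras without changing notation. Choose a Cartan subalgebra $\h$ of $\p_0$
and positive roots of $\g$ which include the roots of $\m$. Each simple root
is then a root of $\p_0$ or of $\f$, and in the second case it is called
\emph{crossed}. The highest weights of the $\p_0$-module $\f^*$ are the
negatives of the crossed simple roots. Let $\delta$ and $\delta_0$ be the half
sums of the positive roots of $\g$ and of $\p_0$, and write
$|\nu|^2=(\nu,\nu)$ and $\alpha^\vee=2\alpha/|\alpha|^2$.

A weight $\nu$ is called \emph{dominant} if it is dominant and integral for
the semisimple part of $\p_0$. We denote by $\V_\nu$ the irreducible
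$\p_0$-module with highest weight $\nu$, with $\p^\perp$ acting trivially. In
the theorems, the source $\V_\lambda$ is understood to be a $P$-module. If
$P_0$ is disconnected, the target component $\V_\mu$ is understood to be
$P_0$-stable, as it must be in order to define a bundle.

\begin{rem}
With these conventions the roots of $\f^*$ are negative. This is the choice
used in the Casimir computation of~\cite[Proposition 5.8]{CDS}, although the
surrounding text there calls them positive. The theorems have to be read in
this way. Indeed, for $\g=\mathfrak{sl}_2$ and $k=1$ they then give the
exterior derivative on functions, whereas the other choice would give an
invariant first order operator on vector fields, which does not exist.
\end{rem}

\begin{defn}
A root $\alpha$ of $\f^*$ involves exactly one crossed simple root, with
coefficient $-1$. Let $\U\subseteq\f^*$ be the $\p_0$-submodule spanned by the
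root spaces of $\f^*$ which involve the same crossed simple root. We call
$\alpha$ \emph{extremal} if no root of $\U$ is longer than $\alpha$.
\end{defn}

Since $\U$ lies in one simple ideal of $\g$, every root of $\f^*$ which is
long in its simple ideal is extremal.

The next lemma is essentially~\cite[Theorem 3.5]{CSS3}, where existence is
deduced from Kumar's theorem. However, the case of that theorem in which the
weight is already dominant is classical (compare~\cite{PRV}), and the
Brauer--Klimyk formula gives existence and uniqueness together.

\begin{lemma}\label{lem:mult}
Let $\alpha$ be extremal, let $j\geq1$, and let $\nu$ and $\nu'=\nu+j\alpha$
be dominant. Then $\V_{\nu'}$ occurs exactly once in
$(\otimes^j\m^*)\otimes\V_\nu$, and this component lies in
$S^j\U\otimes\V_\nu$.
\end{lemma}
\begin{proof}
The centre of $\p_0$ detects the coefficients of the crossed simple roots, and
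a sum of $j$ roots of $\m^*$ has the same such coefficients as $j\alpha$ only
if every summand is a root of $\U$. So it suffices to show that $\V_{\nu'}$
has multiplicity one in $\A\otimes\V_\nu$ for both $\A=\otimes^j\U$ and
$\A=S^j\U$. We may take the form to be positive on the real span of the roots.
By the triangle inequality, the weights of $\A$ have length at most
$j|\alpha|$, and the weight space $\A_{j\alpha}$ is one dimensional.

Let $W_0$ be the Weyl group of $\p_0$. Weyl's formula~\cite[\S24]{Hum} says
that the character of $\V_\nu$ times the Weyl denominator is
$\sum_{w\in W_0}\sgn(w)\,e^{w(\nu+\delta_0)}$. The multiplicity we want is
therefore the coefficient of $e^{\nu'+\delta_0}$ in the product of this sum
with the character of $\A$, namely
\begin{equation*}
\sum_{w\in W_0}\sgn(w)\dim\A_{j\alpha+\zeta_w},
\qquad\text{where}\quad\zeta_w=\nu+\delta_0-w(\nu+\delta_0).
\end{equation*}
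If $w\neq1$ then $\zeta_w$ is a nonzero sum of positive roots of $\p_0$. Also
$|\zeta_w|^2=2(\nu+\delta_0,\zeta_w)$, because $w$ is an isometry. Hence
\begin{equation*}
|j\alpha+\zeta_w|^2=|j\alpha|^2+2(\nu'+\delta_0,\zeta_w)>|j\alpha|^2,
\end{equation*}
and only $w=1$ contributes.
\end{proof}

\subsection{A commutative product}\label{ss:prod}
From now on $\alpha$ is an extremal root, and $\lambda$ and
$\mu=\lambda+k\alpha$ are dominant weights, where
$k=-(\lambda+\delta,\alpha^\vee)$ is a positive integer. The weights
$\lambda+j\alpha$, for $0\leq j\leq k$, are then all dominant, by convexity.

Put $\V_0=\V_\lambda$. Using Lemma~\ref{lem:mult} for one step at a time, let
$\V_j\subseteq\f^*\otimes\V_{j-1}$ be the unique component of
$\m^*\otimes\V_{j-1}$ with highest weight $\lambda+j\alpha$, and denote the
projection onto it by $\gamma\otimes v\mapsto\gamma\dm v$. Note that
$\gamma\dm v=0$ for $\gamma\in[\m^*,\m^*]$. Iterating, we obtain a
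$\p_0$-equivariant projection
\begin{equation*}
\pi_j\colon(\otimes^j\m^*)\otimes\V_\lambda\to\V_j,\qquad
\gamma_1\otimes\cdots\otimes\gamma_j\otimes v\mapsto
\gamma_1\dm\cdots\dm\gamma_j\dm v,
\end{equation*}
where products are read from the right. In other words $\pi_0$ is the identity
and
\begin{equation}\label{eq:pi}
\pi_{j+1}T=\sum_ae^a\dm\pi_j(\iota_{e_a}T).
\end{equation}
Now apply Lemma~\ref{lem:mult} to all $j$ steps at once. It shows that $\pi_j$
is the only equivariant projection onto $\V_j$, and that permutations of the
factors $\m^*$ fix $\V_j$ pointwise. So $\pi_j$ is symmetric in
$\gamma_1,\ldots,\gamma_j$. Since $\pi_{j-2}$ is surjective, it follows that
\begin{equation}\label{eq:sym}
\gamma\dm\gamma'\dm v=\gamma'\dm\gamma\dm v
\qquad(\gamma,\gamma'\in\m^*,\ v\in\V_{j-2},\ 2\leq j\leq k).
\end{equation}

\subsection{The Casimir computation}
As $2(\lambda+\delta,\alpha)=-k|\alpha|^2$, we have
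\begin{equation}\label{eq:c}
c_j:=\tfrac12\bigl(|\lambda+j\alpha+\delta|^2-|\lambda+\delta|^2\bigr)
=-\tfrac12|\alpha|^2\,j(k-j).
\end{equation}

\begin{lemma}\label{lem:cas}
For $\gamma\in\f^*$ and $v\in\V_j$ with $0\leq j<k$,
\begin{equation*}
\sum_ae^a\dm\bigl([\gamma,e_a]\cdot v\bigr)=(c_{j+1}-c_j)\,\gamma\dm v .
\end{equation*}
\end{lemma}
\begin{proof}
Let $E_i$ and $E^i$ be dual bases of $\p_0$. The Casimir $\sum_iE^iE_i$ acts
on $\V_\nu$ by $(\nu,\nu+2\delta_0)$, see~\cite[\S22]{Hum}. Let $H\in\h$ be
dual to $\delta-\delta_0$. It is central in $\p_0$, since $\delta-\delta_0$ is
orthogonal to the simple roots of $\p_0$. Then $C=\frac12\sum_iE^iE_i+H$ acts
on $\V_\nu$ by $\frac12(|\nu+\delta|^2-|\delta|^2)$. This vanishes when $-\nu$
is a simple root, so $C$ annihilates $\f^*$. Therefore
\begin{equation*}
C(\gamma\otimes v)-\gamma\otimes Cv=\sum_i[E^i,\gamma]\otimes E_i\cdot v
=\sum_ae^a\otimes[\gamma,e_a]\cdot v,
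\end{equation*}
the last step because $([E^i,\gamma],e_a)=(E^i,[\gamma,e_a])$. Now project
onto $\V_{j+1}$.
\end{proof}

\section{Construction of the invariant operators}\label{s:ops}

For a jet $\phi$ of order at least $j$, let $\Pi_j\phi\in\V_j$ be the result
of restricting $\phi_j$ to arguments in $\m$ and applying $\pi_j$. The map
$\Pi_j$ is $\p_0$-equivariant and satisfies the recurrence~\eqref{eq:pi}. We
set $\Pi_j=0$ for $j<0$.

\begin{prop}\label{prop:main}
For $0\leq j\leq k$, $\gamma\in\m^*$ and $\phi\in\hJ^j_0\V_\lambda$,
\begin{equation}\label{eq:main}
\Pi_j(\gamma\cdot\phi)=c_j\,\gamma\dm\Pi_{j-1}\phi .
\end{equation}
\end{prop}
\begin{proof}
Suppose first that $\gamma\in\f^*$, so that $[\gamma,e_a]\in\p_0$. For $j=0$
both sides vanish. If~\eqref{eq:main} holds for some $j<k$, then
\begin{align*}
\Pi_{j+1}(\gamma\cdot\phi)
&=\sum_ae^a\dm\Pi_j\bigl(\gamma\cdot\iota_{e_a}\phi
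  +[\gamma,e_a]\cdot\phi\bigr)\\
&=c_j\sum_ae^a\dm\gamma\dm\Pi_{j-1}(\iota_{e_a}\phi)
  +\sum_ae^a\dm\bigl([\gamma,e_a]\cdot\Pi_j\phi\bigr)\\
&=c_j\,\gamma\dm\Pi_j\phi+(c_{j+1}-c_j)\,\gamma\dm\Pi_j\phi .
\end{align*}
The first line is~\eqref{eq:pi} and~\eqref{eq:comm}. The second is the
inductive hypothesis and $\p_0$-equivariance. The third follows
from~\eqref{eq:sym}, \eqref{eq:pi} and Lemma~\ref{lem:cas}. This completes the
induction.

Next suppose that~\eqref{eq:main} holds, for all $j$, for both $\gamma$ and
$\gamma'$. Then
\begin{equation*}
\Pi_j(\gamma\cdot\gamma'\cdot\phi)
=c_jc_{j-1}\,\gamma\dm\gamma'\dm\Pi_{j-2}\phi
\end{equation*}
is symmetric in $\gamma$ and $\gamma'$, so both sides of~\eqref{eq:main}
vanish for $[\gamma,\gamma']$. Since $\f^*$ generates $\m^*$, the result
follows.
\end{proof}

The following two statements contain Theorems 6.1 and 6.2 of~\cite{CDS}.

\begin{thm}\label{th1}
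Let $\alpha$ be a long root of $\f^*$, or more generally an extremal one. Let
$\lambda$ and $\mu$ be dominant weights with $\mu=\lambda+k\alpha$, where
$k=-(\lambda+\delta,\alpha^\vee)$ is a positive integer, so that $\mu+\delta$
is the reflection of $\lambda+\delta$ in $\alpha$.
\begin{enumerate}
\item The module $(\otimes^k\m^*)\otimes\V_\lambda$ has exactly one
irreducible component $\V_\mu$ with highest weight $\mu$. It is contained in
$S^k\f^*\otimes\V_\lambda$, and is reached by choosing successively the
components
$\V_{\lambda+j\alpha}\subseteq\f^*\otimes\V_{\lambda+(j-1)\alpha}$ for
$j=1,\ldots,k$.
\item The projection $\pi$ onto $\V_\mu$ induces a $P$-homomorphism
$\hJ^k_0\V_\lambda\to\V_\mu$. The resulting strongly invariant operator from
$V_\lambda$ to $V_\mu$ has order $k$, and equals $\pi\circ D^{(k)}$ for every
Weyl structure.
\end{enumerate}
\end{thm}
\begin{proof}
(i) This is Lemma~\ref{lem:mult}, together with the construction of
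$\V_k=\V_\mu$ in \S\ref{ss:prod}.

(ii) The induced map is $\Pi_k$. It is $P_0$-equivariant, since $\V_\mu$ is a
$P_0$-stable isotypic component. Because $c_k=0$, Proposition~\ref{prop:main}
shows that it is also equivariant for $\exp\p^\perp$, and hence for $P$. On
$\cG_0$ we have $\Pi_k\hj^ks=\pi D^{(k)}s$ by definition. The symbol is the
restriction of $\pi$ to $S^k\m^*\otimes\V_\lambda$, which is nonzero by~(i).
\end{proof}

\begin{thm}\label{th2}
Given a Weyl structure, put $\Gamma=-\frac12|\alpha|^2r^D$, and define
operators $\cD_{k,j}$ by $\cD_{k,0}=\mathrm{id}$, $\cD_{k,1}=D$ and
\begin{equation}\label{eq:recur}
\iota_X\cD_{k,j+1}=D_X\circ\cD_{k,j}+j(k-j)\,\Gamma(X)\otimes\cD_{k,j-1}.
\end{equation}
Then the operator of Theorem~\textup{\ref{th1}} is $\pi\circ\cD_{k,k}$.
\end{thm}
\begin{proof}
Let $F=\hj^ks$, and on $\cG_0$ put $s_j=\Pi_jF=\pi_jD^{(j)}s$, with
$s_{-1}=0$. By~\eqref{eq:weyl} we have
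$\iota_{e_a}F=D_{e_a}F+r^D(e_a)\cdot F$, and by~\eqref{eq:c} we have
$c_jr^D=j(k-j)\Gamma$. So~\eqref{eq:pi} and Proposition~\ref{prop:main} give
\begin{equation*}
s_{j+1}=\sum_ae^a\dm\bigl(D_{e_a}s_j+j(k-j)\,\Gamma(e_a)\dm s_{j-1}\bigr)
\qquad(0\leq j<k).
\end{equation*}
By~\eqref{eq:pi} and~\eqref{eq:recur}, the functions $\pi_j\cD_{k,j}s$ satisfy
the same recurrence. Both sequences begin with $s$, so
$s_k=\pi\cD_{k,k}s$.
\end{proof}

\section{Scope of the argument}\label{s:scope}

The length of $\alpha$ was used only in Lemma~\ref{lem:mult}, where it was
compared with the other roots of $\U$. The theorems therefore apply to some
short roots which are excluded in~\cite{CDS}. If $\p$ is a Borel subalgebra,
each $\U$ is one dimensional, so the negative of any simple root may be used.
For the $|3|$-grading of $G_2$, both roots of $\f^*$ are short, and hence both
are extremal. We claim no priority for this extension: extremal weights appear
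in~\cite[Theorem 3.5]{CSS3}, and we recall extremal roots being used
in~\cite{Kr}.

In odd dimensional conformal geometry, on the other hand, $\U=\f^*$ has roots
of two lengths. The short root is not extremal, so the middle operator of the
Bernstein--Gelfand--Gelfand sequence lies outside the construction, as it does
in~\cite{CDS}.

\begin{thebibliography}{99}

\bibitem{CD} D. M. J. Calderbank and T. Diemer,
\textit{Differential invariants and curved Bernstein--Gelfand--Gelfand
sequences}, J. reine angew. Math. \textbf{537} (2001) 67--103.

\bibitem{CDS} D. M. J. Calderbank, T. Diemer and V. Sou\v cek,
\textit{Ricci-corrected derivatives and invariant differential operators},
Differential Geom. Appl. \textbf{23} (2005) 149--175; arXiv:math/0310311.

\bibitem{CGS} A. \v Cap, A. R. Gover and V. Sou\v cek,
\textit{Conformally invariant operators via curved Casimirs: examples},
Pure Appl. Math. Q. \textbf{6} (2010) 693--714.

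\bibitem{CSl} A. \v Cap and J. Slov\'ak,
\textit{Weyl structures for parabolic geometries},
Math. Scand. \textbf{93} (2003) 53--90.

\bibitem{CSl2} A. \v Cap and J. Slov\'ak,
\textit{Bundles of Weyl structures and invariant calculus for parabolic
geometries}, arXiv:2210.16652.

\bibitem{CSS3} A. \v Cap, J. Slov\'ak and V. Sou\v cek,
\textit{Invariant operators on manifolds with almost Hermitian symmetric
structures, III. Standard operators},
Differential Geom. Appl. \textbf{12} (2000) 51--84; arXiv:math/9812023.

\bibitem{CSS4} A. \v Cap, J. Slov\'ak and V. Sou\v cek,
\textit{Bernstein--Gelfand--Gelfand sequences},
Ann. of Math. \textbf{154} (2001) 97--113.

\bibitem{CSo} A. \v Cap and V. Sou\v cek,
\textit{Curved Casimir operators and the BGG machinery},
SIGMA \textbf{3} (2007), paper 111.

\bibitem{ES} M. G. Eastwood and J. Slov\'ak,
\textit{Semiholonomic Verma modules},
J. Algebra \textbf{197} (1997) 424--448.

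\bibitem{Fegan} H. D. Fegan,
\textit{Conformally invariant first order differential operators},
Quart. J. Math. \textbf{27} (1976) 371--378.

\bibitem{Gover} A. R. Gover,
\textit{Conformally invariant operators of standard type},
Quart. J. Math. \textbf{40} (1989) 197--207.

\bibitem{Hum} J. E. Humphreys,
\textsl{Introduction to Lie Algebras and Representation Theory},
Graduate Texts in Mathematics \textbf{9}, Springer, 1972.

\bibitem{Kr} J. Kroeske,
\textsl{Invariant Bilinear Differential Pairings on Parabolic Geometries},
PhD thesis, University of Adelaide, 2008; arXiv:0904.3311.

\bibitem{Kumar} S. Kumar,
\textit{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture},
Invent. Math. \textbf{93} (1988) 117--130.

\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
\textit{Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. \textbf{85} (1967) 383--429.

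\bibitem{SlSo} J. Slov\'ak and V. Sou\v cek,
\textit{Invariant operators of the first order on manifolds with a given
parabolic structure}, S\'emin. Congr. \textbf{4}, Soc. Math. France, 2000,
251--276.

\end{thebibliography}
\end{document}
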